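# A short proof of the Cicognani–Lorenz theorem on strictly hyperbolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicognani and Lorenz established well-posedness for strictly hyperbolic equations whose coefficients are smooth in space and have a general modulus of continuity in time. We give a short, self-contained proof that treats finite and infinite loss of derivatives together. We cut frequency space into unit cubes and make every weight and symbol constant in frequency on each cube. One commutator identity and Young's inequality then replace the pseudodifferential calculus, and no Gårding inequality is needed. We also correct two details of the original statements and show that the corrections are necessary.

## 1. Introduction

### 1.1 The theorems

On $[0,T]\times\mathbb R^n$, with $D=-i\partial$, consider

$$
D_t^mu=\sum_{j<m,\ j+|\gamma|\le m}a_{j\gamma}(t,x)D_x^\gamma D_t^ju+f,\qquad D_t^{k-1}u(0)=g_k\quad(1\le k\le m).\tag{1}
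$$

Let $\mu:[0,1]\to[0,1]$ be continuous, concave and increasing, with $\mu(0)=0$. Put $\omega(s)=s\mu(1/s)$ for $s\ge1$. We assume that $\omega$, and the weight $\eta$ below, are $C^1$.

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and let $\|\cdot\|$ be the $L^2$ norm. For a weight $w$ and $\nu,\rho\in\mathbb R$, the space $H^\nu_{w,\rho}$ has the norm $\|\langle D\rangle^\nu e^{\rho w(\langle D\rangle)}g\|$.

The standing hypothesis is the following.

**(H)** The characteristic roots are real and satisfy $|\tau_i-\tau_j|\ge c|\xi|$ for $i\ne j$, with $c>0$. All $\partial_x^\beta a_{j\gamma}$ belong to $C([0,T];L^\infty)$. For $j+|\gamma|=m$ and $|t-t'|\le1$,
$$\|\partial_x^\beta a_{j\gamma}(t)-\partial_x^\beta a_{j\gamma}(t')\|_\infty\le C_\beta\,\mu(|t-t'|).$$

There are two cases, those of a *strong* and of a *weak* modulus.

**(S)** $\omega(s)=O(\log s)$ as $s\to\infty$.

**(W)** $\log s=o(\omega(s))$ and $\omega=o(\eta)$, where $\eta$ is increasing. The coefficients satisfy $|\partial_x^\beta a_{j\gamma}|\le CK_{|\beta|}$. For some $\delta_0>0$ and all large $s,\xi,\zeta$,
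$$\inf_pK_ps^{-p}\le Ce^{-\delta_0\eta(s)},\qquad s\eta'(s)\le C\eta(s),\qquad \eta(\langle\xi+\zeta\rangle)\le\eta(\langle\xi\rangle)+\eta(\langle\zeta\rangle).$$

All our estimates have the form

$$
\sum_{j<m}\|\partial_t^ju(t)\|^2_{H^{\nu+m-1-j}_{w,\rho(t)}}\le C'\Big(\sum_{j<m}\|\partial_t^ju(t_0)\|^2_{H^{\nu+m-1-j}_{w,\rho(t_0)}}+\int_{t_0}^t\|f(z)\|^2_{H^\nu_{w,\rho(z)}}dz\Big),\tag{E}
$$

with $C'$ independent of $t$ and of the data.

**Theorem 1.** *Assume (H) and (S). There is $M>0$ such that the following holds with $\kappa=2Me^{MT}$. For all $\nu\in\mathbb R$, $g_k\in H^{\nu+m-k}$ and $f\in C([0,T];H^\nu)$, problem (1) has a unique solution*
$$u\in\bigcap_{j<m}C^{m-1-j}\big([0,T];H^{\nu+j}_{\omega,-\kappa T}\big).$$
*It satisfies (E) on $[0,T]$ with $w=\omega$ and $\rho(t)=1-e^{Mt}$, and $-\kappa t\le\rho(t)\le-Mt$. It also satisfies (E) with $\rho(t)=-\kappa t$, provided that*
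$$s\omega'(s)\le\frac{\omega(s)}{2MT}+O(1).\tag{2}$$

**Theorem 2.** *Assume (H) and (W), and fix $0<r<\delta_0/n$. There are $\Gamma,\kappa_0>0$ such that the following holds. Let $\nu\in\mathbb R$, $\delta_1,\delta_2>0$, $g_k\in H^{\nu+m-k}_{\eta,\delta_1}$ and $f\in C([0,T];H^\nu_{\eta,\delta_2})$. Put $\delta_*=\min\{r,\delta_1,\delta_2\}$ and $\delta=\delta_*e^{-\Gamma T}$. Then (1) has a unique solution*
$$u\in\bigcap_{j<m}C^{m-1-j}\big([0,T];H^{\nu+j}_{\eta,\delta}\big).$$
*It satisfies (E) on $[0,T]$ with $w=\eta$ and $\rho(t)=\delta_*e^{-\Gamma t}$. If $\kappa\ge\kappa_0$ and $\kappa T^*\le r$, it also satisfies (E) on every interval $[t_0,t_0+T^*]\subset[0,T]$ with $w=\omega$ and $\rho(t)=\kappa(T^*+t_0-t)$.*

In both theorems, uniqueness holds among all $u\in C^{m-1}([0,T];H^s)$, for any $s\in\mathbb R$.

### 1.2 Relation to the original statements

These are Theorems 3.1 and 3.2 of Cicognani and Lorenz [CL]. Strict hyperbolicity is understood uniformly in $x$, as it is in [CL, Proposition 4.3(iii)]. Two details need correction.

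* **The radius.** Theorem 3.2 of [CL] gives a solution with values in $H^{\nu+j}_{\eta,\delta}$ "where $\delta<\min\{\delta_0,\delta_1,\delta_2\}$". We prove this for an explicit such $\delta>0$, and hence for all smaller ones. Read as a claim about *every* such $\delta$, it is false: in general $\delta$ must decay exponentially in $T$.

* **The linear exponent.** Theorem 3.1 of [CL] states (E) with $\rho=-\kappa t$ without condition (2). This condition is automatic if $T\le1/(2M)$. It holds for every $T$ if $s\omega'(s)$ is bounded or is $o(\omega(s))$, so in particular for Lipschitz and log-Lipschitz coefficients. Some strong moduli violate it, and it is necessary up to the value of the constant.

The counterexamples are in Section 5. They are not used in the proof.

### 1.3 Earlier proofs and what is new

Colombini, De Giorgi and Spagnolo [CDS] treated second-order equations with coefficients depending only on $t$. They introduced regularization in time at the scale $1/|\xi|$. Nishitani [N] and Jannelli [J] treated coefficients that are Hölder in $t$ and Gevrey in $x$. Colombini and Lerner [CoL] treated the log-Lipschitz case, and Cicognani [C] treated equations of order $m$.

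The proof of the general theorem in [CL] factors the operator using regularized roots and diagonalizes the resulting system. It then conjugates by operators of infinite order using oscillatory integrals, applies the sharp Gårding inequality, and continues in time step by step. Lorenz and Reissig [LR] build on it for degenerate equations.

Symmetrizer proofs are known in neighbouring settings. The proof in [CDFM], for log-Lipschitz systems, uses paradifferential calculus. The proof in [CNR], for weakly hyperbolic systems, uses a Gevrey pseudodifferential calculus and the sharp Gårding inequality. Neither covers general $\mu$, $\eta$ and $K_p$.

What is new here, apart from the two corrections, is a proof that needs none of this machinery.

1. Operators are matrices indexed by unit frequency cubes. Conjugation by a weight, of finite or infinite order, multiplies each entry by a scalar.
2. The exponential weight is commuted only with the coefficients of (1). No ultradifferentiable estimates for the roots or the symmetrizer are needed.
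3. The energy is $\|V\|^2+\|QV\|^2$, so it is coercive by construction.
4. One energy inequality gives every assertion of both theorems, by different choices of $\rho(t)$.

The ingredients have classical sources. The unit-cube decomposition comes from the theory of modulation spaces [F]. For operators viewed as matrices with off-diagonal decay, see [GR]. Lemma 3 iterates the standard estimate for Sylvester's equation (compare [DK]). Symmetrizers built from spectral projections, the square-root trick and Friedrichs' regularization are standard (see [M]). The time averaging is that of [CDS]. No result from these works is assumed.

## 2. Unit cubes in frequency

From now on $w=\omega$ in case (S), and $w\in\{\omega,\eta\}$ in case (W). Let $\sigma>0$ be any number such that
$$sw'(s)\le\sigma w(s)+O(1).\tag{3}$$
Constants $C$ depend only on the equation, the weights, $r$ and any displayed index. Constants $C'$ may also depend on $\nu$, $\sigma$ and bounds for $\rho$. All constants are uniform in $t$.

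### 2.1 Weights

Since $\mu$ is concave and increasing, $\omega$ is nondecreasing and $\omega(s)/s$ is nonincreasing. Hence $\omega$ is subadditive, and $\sigma=1$ is always allowed for $w=\omega$.

Adding a positive constant to $\eta$ changes neither the hypotheses nor the spaces, so we may assume $\eta\ge\omega$. The increasing function $h(y)=\eta(\langle y\rangle)$ is subadditive for arguments at least some $y_0$. Hence $h(y+y')\le h(y)+h(y')+2h(y_0)$ for all $y,y'\ge0$. After adding $2h(y_0)$ to $\eta$, the function $h$ is subadditive everywhere.

Thus $w(\langle\xi\rangle)$ is subadditive on $\mathbb R^n$ for both weights, and so it grows at most linearly. For $k,l\in\mathbb Z^n$ write
$$\lambda_k=\langle k\rangle,\qquad w_k=w(\lambda_k),\qquad d=\langle k-l\rangle.$$
Then
$$C^{-1}\le w_k\le C\lambda_k,\qquad |w_k-w_l|\le w_{k-l}\le Cd.\tag{4}$$
In particular $w_k\le Cd\,w_l$. Also $|\lambda_k-\lambda_l|\le d$ and $\lambda_k\le2d\,\lambda_l$. The mean value theorem and (3) now give
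$$\lambda_l|w_k-w_l|\le Cd^3(\sigma w_l+C').\tag{5}$$

Let $\Pi_k$ be the Fourier projection onto the cube $k+[-\frac12,\frac12)^n$. We identify a scalar sequence $v=(v_k)$ with the operator $\sum_kv_k\Pi_k$. By subadditivity, $w(\langle\xi\rangle)-w_k$ is bounded on the $k$-th cube, uniformly in $k$. Therefore
$$\|U\|_{\nu,\rho}:=\|\lambda^\nu e^{\rho w}U\|$$
is an equivalent norm on $H^\nu_{w,\rho}$, uniformly for bounded $\rho$.

### 2.2 Matrices

The *entries* of an operator $X$ are $X_{kl}=\Pi_kX\Pi_l$.

**Lemma 3.** *Let $b(x)$ be a matrix function that is bounded with all its derivatives. If $|k_j-l_j|\ge2$, then for every integer $p\ge0$,*
$$\|\Pi_kb\Pi_l\|\le(|k_j-l_j|-1)^{-p}\|\partial_j^pb\|_\infty.$$

*Proof.* Put $X=\Pi_kb\Pi_l$. Since $[D_j,b]$ is multiplication by $D_jb$,
$$\Pi_k(D_jb)\Pi_l=(k_j-l_j)X+(D_j-k_j)X-X(D_j-l_j).$$
Each of the last two terms has norm at most $\frac12\|X\|$. So $(|k_j-l_j|-1)\|X\|\le\|\Pi_k(D_jb)\Pi_l\|$. Iterate. ∎

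Call a positive sequence $v$ *temperate* if $v_k\le Cd^Cv_l$. Products of real powers of $\lambda$, $\omega$ and $w$ are temperate. For temperate $v$, write $X\in\mathcal O(v)$ if
$$\|X_{kl}\|\le C_p\,v_l\,d^{-p}\quad\text{for all }p.$$
We write $\mathcal O'(v)$ when the constants are of type $C'$.

For a sequence $b=(b_l(x))$ of matrix functions, put $\operatorname{Op}(b)=\sum_lb_l\Pi_l$. Call $b$ *regular* if for all $\beta$,
$$\|\partial^\beta b_l\|_\infty\le C_\beta,\qquad\|\partial^\beta(b_k-b_l)\|_\infty\le C_\beta\,d/\lambda_l.$$

**Lemma 4.** *Let $v,\tilde v$ be temperate and let $X\in\mathcal O(v)$.*

*(a) $X^*\in\mathcal O(v)$, and $XY\in\mathcal O(v\tilde v)$ for $Y\in\mathcal O(\tilde v)$.*

*(b) $\|XV\|\le C\|vV\|$ and $|(XV,V)|\le C(vV,V)$.*

*(c) If a scalar sequence $J$ satisfies $|J_k-J_l|\le Cd\,\tilde v_l$, then $[X,J]\in\mathcal O(v\tilde v)$.*

*(d) If $\|\partial^\beta b_l\|_\infty\le C_\beta v_l$ for all $\beta$, then $\operatorname{Op}(b)\in\mathcal O(v)$.*

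*(e) If $b,c$ are regular, then $\operatorname{Op}(b)^*\operatorname{Op}(c)-\operatorname{Op}(b^*c)\in\mathcal O(1/\lambda)$.*

*Proof.* Part (a) follows from temperateness, because a convolution of rapidly decreasing sequences is rapidly decreasing. For $v=1$, part (b) is Young's inequality $\ell^1*\ell^2\subset\ell^2$, applied to the sequence $\|\Pi_lV\|$. For general $v$, apply this case to $Xv^{-1}$ and $v^{-1/2}Xv^{-1/2}$. In (c) the entries are $(J_l-J_k)X_{kl}$. In (d) and (e) they are $\Pi_kb_l\Pi_l$ and $\Pi_k(b_k-b_l)^*c_l\Pi_l$, and Lemma 3 applies. ∎

## 3. The first-order system

Put $U_j=\lambda^{m-1-j}D_t^ju$ for $0\le j<m$, and $F=(0,\dots,0,f)$. Then (1) is equivalent to $D_tU=L(t)U+F$ with prescribed $U(0)$, where
$$(LU)_j=\lambda U_{j+1}\quad(j<m-1),\qquad(LU)_{m-1}=\sum_{j,\gamma}a_{j\gamma}D_x^\gamma\lambda^{j+1-m}U_j.$$
By Lemma 3, $L\in\mathcal O(\lambda)$. In case (W) we have the stronger bound
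$$\|L_{kl}\|\le C\lambda_l\,e^{-(\delta_0/n)\eta_{k-l}}.\tag{6}$$
To see this, let $q=\max_j|k_j-l_j|$, which we may assume is large. Taking the infimum over $p$ in Lemma 3 gives $\|\Pi_ka_{j\gamma}\Pi_l\|\le Ce^{-\delta_0\eta(q-1)}$. Subadditivity gives $\eta_{k-l}\le n\,\eta(\langle q\rangle)\le n\,\eta(q-1)+C$.

### 3.1 Conjugation

**Lemma 5.** *Let $W=\lambda^\nu e^{\rho w}$, where $|\rho|\le r$ in case (W) and $\rho$ is arbitrary in case (S). Then*
$$WLW^{-1}-L\in\sigma|\rho|\,\mathcal O(w)+\mathcal O'(1).$$

*Proof.* With $y=\rho(w_k-w_l)$, the entries of this operator are
$$(e^y-1)L_{kl}+\big((\lambda_k/\lambda_l)^\nu-1\big)e^yL_{kl}.\tag{7}$$
By (5) and the mean value theorem,
$$\lambda_l|y|\le Cd^3(\sigma|\rho|w_l+C'),\qquad\lambda_l\big|(\lambda_k/\lambda_l)^\nu-1\big|\le C'd^{|\nu|+2}.\tag{8}$$

In case (W), (4) gives $|y|\le r\eta_{k-l}$. Since $r<\delta_0/n$ and $\log s=o(\eta(s))$, (6) yields $e^{|y|}\|L_{kl}\|\le C_p\lambda_ld^{-p}$ for all $p$. Now use (8) and $|e^y-1|\le|y|e^{|y|}$. The first term of (7) defines an operator $X\,(\sigma|\rho|w+C')$ with $X\in\mathcal O(1)$, and the second term is $\mathcal O'(1)$.

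In case (S), (4) gives $e^{|y|}\le C'd^{C'}$, so the second term is again $\mathcal O'(1)$. Moreover, by (8) and $\omega_l^2\le C\lambda_l$,
$$\lambda_l|e^y-1-y|\le\lambda_ly^2e^{|y|}\le C'd^{C'}.$$
So the first term equals $yL_{kl}$ modulo $\mathcal O'(1)$, and (8) applies as before. ∎

In particular $WLW^{-1}\in\mathcal O'(\lambda)$, so $L(t):H^{\nu+1}_{w,\rho}\to H^\nu_{w,\rho}$ is uniformly bounded. Its entries are continuous in $t$. By dominated convergence in each column, it is strongly continuous in $t$.

### 3.2 The symmetrizer

For a unit vector $\theta$, let $A(t,x,\theta)$ be the companion matrix with ones above the diagonal and last row $\big(\sum_{|\gamma|=m-j}a_{j\gamma}\theta^\gamma\big)_{0\le j<m}$. Its eigenvalues are the roots $\tau_j(t,x,\theta)$. In particular, $A$ is a real matrix.

Put $\theta_l=l/|l|$, with any unit vector as $\theta_0$, and put $A_l=A(t,x,\theta_l)$. On the $l$-th cube we have $|\xi-\lambda_l\theta_l|\le C$. This gives $|\theta_k-\theta_l|\le Cd/\lambda_l$, and also $|\xi^\gamma\lambda_l^{1-|\gamma|}-\lambda_l\theta_l^\gamma|\le C$ on that cube. Hence $(A_l)$ is regular, and by Lemma 3,
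$$L=\operatorname{Op}(A)\lambda+\mathcal O(1).\tag{9}$$

**Lemma 6.** *There is $Q(t)\in\mathcal O(1)$, with $Q(t)V$ of class $C^1$ in $L^2$ for each $V\in H^1$, such that $G=I+Q^*Q$ satisfies*
$$\partial_tG\in\mathcal O(\omega),\qquad GL-L^*G\in\mathcal O(\omega).$$

*Proof.* By (H), $A$ ranges in a compact subset of the open set of real matrices with simple real eigenvalues. On this open set the spectral projections $P_j$ are smooth functions of the matrix. Put
$$S=2m\sum_jP_j^*P_j,\qquad R=(S-I)^{1/2}.$$
Since $\sum P_j=I$, the Cauchy–Schwarz inequality gives $S\ge2I$. So $R$ is also a smooth function of the matrix. Moreover
$$SA=2m\sum_j\tau_jP_j^*P_j=A^*S.$$

By the chain rule, $R_l=R(A_l)$ and $S_l=I+R_l^2$ are regular, and
$$\|\partial^\beta(R_l(t)-R_l(t'))\|_\infty\le C_\beta\,\mu(|t-t'|).$$
Set $R_l(t)=R_l(T)$ for $t>T$, and define
$$R_l^\sharp(t)=\lambda_l\int_t^{t+1/\lambda_l}R_l(z)\,dz,\qquad Q=\operatorname{Op}(R^\sharp).$$
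We have $\mu(1/\lambda_l)=\omega_l/\lambda_l$ and $\partial_tR^\sharp_l=\lambda_l\big(R_l(t+1/\lambda_l)-R_l(t)\big)$. So Lemma 4(d) gives
$$Q-\operatorname{Op}(R)\in\mathcal O(\omega/\lambda),\qquad\partial_tQ\in\mathcal O(\omega).$$
Thus $Q\in\mathcal O(1)$ and $\partial_tG\in\mathcal O(\omega)$. The $C^1$ property is clear when $\hat V$ has compact support. It extends to $H^1$ by Lemma 4(b) and density.

By Lemma 4(e), $G=\operatorname{Op}(S)+\mathcal O(\omega/\lambda)$. Taking adjoints gives $G=\operatorname{Op}(S)^*+\mathcal O(\omega/\lambda)$ as well. By (9) and Lemma 4(c),(e), we get modulo $\mathcal O(\omega)$
$$GL\equiv\operatorname{Op}(S)^*\operatorname{Op}(A)\lambda\equiv\operatorname{Op}(SA)\lambda\equiv\lambda\operatorname{Op}(A^*S)\equiv\lambda\operatorname{Op}(A)^*\operatorname{Op}(S)\equiv L^*G.\qquad∎$$

## 4. Proof of the theorems

### 4.1 The energy inequality

For $1\le N\le\infty$ let $J_N=\min(1,N/\lambda)$, so that $J_\infty=I$.

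Given $M>0$, call a nonincreasing function $\rho\in C^1[t_0,t_1]$ *admissible* if, for some $\sigma$ satisfying (3),
$$\big(\rho'(t)+M\sigma|\rho(t)|\big)w(s)+M\omega(s)\quad\text{is bounded above in }(t,s).\tag{10}$$
In case (W) we also require $|\rho|\le r$. From now on $C'$ may depend on the function $\rho$.

**Proposition 7.** *There is $M>0$, depending only on the equation, the weights and $r$, with the following property. Let $\rho$ be admissible and let*
$$U\in C\big([t_0,t_1];H^{\nu+1}_{w,\rho(t_0)}\big)\cap C^1\big([t_0,t_1];H^\nu_{w,\rho(t_0)}\big),\qquad D_tU=LJ_NU+F.$$
*Then, with $C'$ independent of $N$,*
$$\|U(t)\|^2_{\nu,\rho(t)}\le C'\Big(\|U(t_0)\|^2_{\nu,\rho(t_0)}+\int_{t_0}^t\|F(z)\|^2_{\nu,\rho(z)}dz\Big).\tag{11}$$

*Proof.* Write $J=J_N$, $W=\lambda^\nu e^{\rho(t)w}$ and $V=WU$. Since $\rho(t)\le\rho(t_0)$ and $w\le C\lambda$, the function $V$ is continuous in $H^1$ and $C^1$ in $L^2$. It satisfies
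$$\partial_tV=\rho'wV+iLJV+i(WLW^{-1}-L)JV+iWF.$$
The energy $E=(GV,V)=\|V\|^2+\|QV\|^2$ is comparable to $\|V\|^2$, and
$$
\begin{aligned}
E'={}&2\rho'\operatorname{Re}(GwV,V)+\big((\partial_tG+iGLJ-iJL^*G)V,V\big)\\
&+2\operatorname{Re}\big(iG(WLW^{-1}-L)JV,V\big)+2\operatorname{Re}(iGWF,V).
\end{aligned}
$$
We estimate the four terms using Lemma 4.

*First term.* The entries of $Gw-w^{1/2}Gw^{1/2}$ are $(w_l-\sqrt{w_kw_l})G_{kl}$, and $|w_l-\sqrt{w_kw_l}|\le|w_l-w_k|\le Cd$. So this operator is bounded. Since $G\ge I$ and $\rho'\le0$, the first term is at most $2\rho'(wV,V)+C'\|V\|^2$.

*Second term.* The values of $J$ at $k$ and $l$ differ by at most $d/\lambda_l$. By Lemmas 6 and 4(c),
$$GLJ-JL^*G=(GL-L^*G)J+[L^*G,J]\in\mathcal O(\omega),$$
uniformly in $N$. So the second term is at most $C(\omega V,V)$.

*Third term.* By Lemma 5, it is at most $C\sigma|\rho|(wV,V)+C'\|V\|^2$.

*Fourth term.* It is at most $C\|V\|^2+C\|WF\|^2$.

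Choose $2M$ larger than these constants $C$, for each of the weights in use. Then
$$E'\le2\big([(\rho'+M\sigma|\rho|)w+M\omega]V,V\big)+C'\big(E+\|WF\|^2\big).$$
Now (10) and Gronwall's lemma give (11). ∎

### 4.2 Existence

**Proposition 8.** *Let $\rho$ be admissible on $[0,T]$, and positive in case (W). Let $U^0\in H^\nu_{w,\rho(0)}$ and $F\in C([0,T];H^\nu_{w,\rho(0)})$. Then the problem $D_tU=LU+F$, $U(0)=U^0$, has a solution in $C([0,T];H^\nu_{w,\rho(T)})$ that satisfies (11).*

*Proof.* First suppose that $U^0$ and $F$ have Fourier support in finitely many cubes. For $N<\infty$, the operator $LJ_N$ is bounded on $H^{\nu+3}_{w,\rho(0)}$ and strongly continuous in $t$. Picard iteration gives a $C^1$ solution in this space of
$$D_tU^N=LJ_NU^N+F,\qquad U^N(0)=U^0.$$
By (11), $\|U^N(t)\|_{\nu+2,\rho(t)}$ is bounded uniformly in $N$ and $t$. For $N'>N$,
$$(D_t-LJ_N)(U^{N'}-U^N)=L(J_{N'}-J_N)U^{N'},\qquad|J_{N'}-J_N|\le\lambda/N.$$
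Applying (11) again gives $\sup_t\|U^{N'}(t)-U^N(t)\|_{\nu,\rho(t)}=O(1/N)$. The limit satisfies (11). Passing to the limit in the integrated equation shows that it is a solution.

For general data, truncate $U^0$ and $F$ to finitely many cubes. The truncations converge in the norms of the data. By linearity and (11), the corresponding solutions converge to the required solution. ∎

### 4.3 Choosing $\rho$

In terms of $u$, inequality (11) with $N=\infty$ is (E). Continuity of $U$ in $H^\nu_{w,\rho(T)}$ gives $u\in\bigcap_jC^{m-1-j}([0,T];H^{\nu+j}_{w,\rho(T)})$.

Uniqueness follows from the existence of any admissible $\rho$ on $[0,T]$ with $\rho(0)=0$. Indeed, a solution $U\in C([0,T];H^s)$ with zero data is $C^1$ in $H^{s-1}$. Then (11) with $\nu=s-1$ gives $U=0$.

**Proof of Theorem 1.** Take $w=\omega$, $\sigma=1$ and $\rho=1-e^{Mt}$. Then $\rho'+M|\rho|+M=0$, so $\rho$ is admissible. Since $\rho(0)=0$ and $\rho(T)\ge-\kappa T$, this gives existence, uniqueness and the first estimate.

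Under (2) we may take $\sigma=1/(2MT)$ and $\rho=-\kappa t$. Then $\rho'+M\sigma|\rho|+M\le-\kappa/2+M\le0$. Proposition 8 and uniqueness give the second estimate. ∎

**Proof of Theorem 2.** Take $w=\eta$, fix $\sigma$ as in (3), and put $\Gamma=2M\sigma$. Since $\omega=o(\eta)$, condition (10) holds whenever $\rho'+M\sigma|\rho|<0$ on $[0,T]$.

This is the case for $\rho=\delta_*e^{-\Gamma t}$, which gives existence and the first estimate. It is also the case for $\rho=\varepsilon(1-e^{M\sigma t})$, which for small $\varepsilon>0$ satisfies $|\rho|\le r$ and gives uniqueness.

Finally, take $w=\omega$, $\sigma=1$ and $\rho=\kappa(T^*+t_0-t)$. This is admissible on $[t_0,t_0+T^*]$ if $\kappa T^*\le r$ and $\kappa\ge\kappa_0:=M(1+r)$. Since $\omega(s)+\log s=o(\eta(s))$, the space $H^\nu_{\eta,\delta}$ embeds in every $H^{\nu'}_{\omega,\rho(t_0)}$. So Proposition 7 applies to the solution and gives the last estimate. ∎

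## 5. The two corrections are necessary

Take $m=n=1$, $\nu=0$ and the equation
$$\partial_tu=\pm\sin x\,\partial_xu+f,$$
which satisfies (H) for every $\mu$. For $f=0$ its solution is $g\circ\phi_t$, where $\phi_t$ is the flow of $\dot x=\pm\sin x$. We have $\phi_t(0)=0$, $\phi_t'(0)=e^{\pm t}$ and $|\phi_t(x)|\ge e^{-t}|x|$.

Fix $h\ne0$ with $0\le\hat h\in C_c^\infty((1,2))$. Write $h_s(x)=s^{1/2}h(sx)$ for the unitary dilation. Rescaling and dominated convergence give
$$\big\|h_s\circ\phi_t-\big(h(e^{\pm t}\,\cdot)\big)_s\big\|\to0\qquad(s\to\infty).\tag{12}$$

### 5.1 The radius must decay exponentially

Take the plus sign, $f=0$, $\mu(y)=y^{3/4}$, $\eta(s)=s^{1/2}$ and $K_p=(p!)^2$. From $e^{y/2}\le2\sup_py^p/p!$ we get $\inf_pK_ps^{-p}\le4e^{-\sqrt s}$. So (W) holds with $\delta_0=1$. Take $\delta_1=\delta_2=1$.

Suppose that $u(T)\in H^0_{\eta,\delta}$ for every $g\in H^0_{\eta,1}$. By the closed graph theorem, the map $g\mapsto u(T)$ is bounded between these spaces. The datum $g=h_s$ has frequencies at most $2s$. By (12), a fixed positive part of the $L^2$ norm of $u(T)$ lies at frequencies at least $e^Ts$. Hence $\delta\sqrt{e^Ts}\le\sqrt{2s}+O(1)$, that is,
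$$\delta\le\sqrt2\,e^{-T/2}.$$
For $T>\log2$, therefore, not every $\delta<\min\{\delta_0,\delta_1,\delta_2\}=1$ is possible. This mechanism is known for the radius of analyticity; see [CDN, Example 5.1].

### 5.2 The linear exponent requires a condition like (2)

Take the minus sign, $T>2$, $g=0$ and $f(z)=\chi(T-z)h_s$, where $0\le\chi\in C_c^\infty((1,2))$ and $\chi\neq0$. By Duhamel's formula and (12), $u(T)=\tilde h_s+o(1)$ in $L^2$, where
$$\tilde h(y)=\int\chi(\tau)h(e^{-\tau}y)\,d\tau.$$
We have $\tilde h(0)>0$, and the frequencies of $\tilde h$ lie in $[0,2/e]\subset[0,3/4)$. On the other hand, $f$ is supported at times at least $T-2$ and at frequencies at least $s$.

If (E) holds with $w=\omega$ and $\rho=-\kappa t$ for some $\kappa>0$, it follows that
$$(T-2)\,\omega(s)\le T\,\omega(3s/4)+O(1).$$
The function $\omega(s)=s\mu(1/s)$ is concave, so $\omega(3s/4)\le\omega(s)-\frac s4\omega'(s)$. We conclude that
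$$s\omega'(s)\le\frac{8\,\omega(s)}T+O(1).\tag{13}$$
This is (2) up to the value of the constant.

The hypotheses of [CL] do not imply (13). Put $s_j=\exp(4^j)$ and
$$\mu(y)=\sum_{j\ge1}\frac{2^jy}{1+s_jy},\qquad\text{so that}\qquad\omega(s)=\sum_{j\ge1}\frac{2^js}{s+s_j}.$$
Then $\mu$ is a modulus of continuity. Termwise differentiation gives $s^p|\omega^{(p)}(s)|\le p!\,\omega(s)$, as [CL] requires. Also
$$2^{j-1}\le\omega(s_j)\le2^{j+1}+1\le3\cdot2^j.$$
Thus $\omega(s)=O(\sqrt{\log s})$, and $\mu$ is strong. But $s_j\omega'(s_j)\ge2^{j-2}\ge\omega(s_j)/12$ and $\omega(s_j)\to\infty$. So (13) fails for $T>96$.
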